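\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\numberwithin{equation}{section}

\begin{document}
\title[The Liouville property for the Camassa-Holm equation]{A short proof of the Liouville property for the Camassa-Holm equation, with application to asymptotic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinet showed that peakons are the only non zero global solutions of the Camassa-Holm equation whose momentum density is a non negative finite measure that stays almost localized up to translations. We give a short and self-contained proof of this theorem. It rests on one observation: the integral of the energy density against the primitive of the solution is a bounded, non decreasing function of time. The same formula gives a direct proof of the asymptotic stability of peakons.
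\end{abstract}

\maketitle

\section{Introduction}
\noindent We consider the Camassa-Holm equation \cite{CH} for shallow water waves in its nonlocal form
\begin{equation}\label{CH}
u_t+\partial_x\Bigl(\frac{u^2}{2}+h\Bigr)=0,\qquad
h=\frac12 e^{-|\cdot|}\ast\Bigl(u^2+\frac{u_x^2}{2}\Bigr),\qquad (t,x)\in\R^2 .
\end{equation}
The quantity $y=u-u_{xx}$ is called the momentum density. Three classical invariants of \eqref{CH} are
$$
M(v)=\int_\R v,\qquad E(v)=\int_\R v^2+v_x^2,\qquad F(v)=\int_\R v^3+vv_x^2 .
$$
The peakons are the traveling waves $\varphi_c(x-ct)=c\,\varphi(x-ct)$, where $c>0$ and $\varphi(x)=e^{-|x|}$. Their orbital stability is due to Constantin and Strauss \cite{CS}.

Molinet \cite{Mo1} proved that peakons are asymptotically stable among solutions with a non negative momentum density. As in the work of Martel and Merle \cite{MM}, the main step is a Liouville theorem for almost localized solutions. Its proof has four stages. An almost monotonicity estimate gives uniform exponential decay. Transport along characteristics then shows that the support of $y$ is bounded from above. Next, $y$ is shown to have a non decreasing Dirac mass at the end of its support. Finally, the two ends of the support are compared as $t\to\pm\infty$. This argument was extended to the $b$-family in \cite{Mo2}. Palacios \cite{Pa}, working on the Novikov equation, simplified it by replacing the Dirac mass with the value of $u$ at the end of the support, while keeping the first two stages; see also \cite{CLWX} for that equation. In another direction, Eckhardt and Teschl \cite{ET} developed the inverse spectral theory of \eqref{CH} for measures and deduced that solutions split asymptotically into peakons.

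The proof given here uses none of these steps and no spectral theory. It is based on the identity
\begin{equation}\label{key}
\frac{d}{dt}\int_\R (u^2+u_x^2)(t,x)\Bigl(\int_{-\infty}^x u(t,z)\,dz\Bigr)dx
=\int_\R (u^2-u_x^2)\Bigl(h-\frac{u^2}{2}\Bigr)dx .
\end{equation}
When $y\ge0$, both factors on the right are non negative, and the functional on the left lies between $0$ and $ME$. So the right-hand side is integrable in time. On the other hand, for an almost localized solution it is bounded below by a positive constant unless $M^2=2E$, and this equality characterizes the peakon profiles.

Pairing one conserved density with the primitive of another is a known device, which underlies interaction Morawetz estimates and the div-curl lemma of \cite[Lemma 4.1]{TZ}. The idea of comparing the motion of mass with that of energy comes from the work of Tao \cite{Tao} and Dodson \cite{Do} on the defocusing generalized KdV equation. The inequality $h\ge u^2/2$ is due to Constantin and Escher \cite{CE}. Its exact remainder, \eqref{remainder} below, is also known: see \cite[Lemma 2.4]{LYY}, where it is attributed to McKean. The quantity $u^2-u_x^2$ appears in \cite{Mo1}, where it governs the growth of the leading Dirac mass. We have not found \eqref{key}, or its use for rigidity, in the literature.

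To state the results, let $\M_+$ be the set of non negative finite measures on $\R$ and let
$$
Y_+=\{v\in H^1(\R)\ :\ v-v_{xx}\in\M_+\}.
$$
By a \emph{$Y_+$-solution} we mean a function $u\in C(\R;H^1(\R))$ that satisfies \eqref{CH} in the sense of distributions, with $u(t)\in Y_+$ for every $t$.

\begin{definition}\label{defloc}
A $Y_+$-solution is \emph{$Y$-almost localized} if there is a function $x(\cdot):\R\to\R$ with the following property. For each $\varepsilon>0$ one can find $R_\varepsilon>0$ such that
\begin{equation}\label{loc}
y(t)\bigl(\{x\in\R\ :\ |x-x(t)|>R_\varepsilon\}\bigr)\le\varepsilon,\qquad\forall t\in\R .
\end{equation}
\end{definition}

\begin{theorem}\label{liouville}
Let $u$ be a non zero $Y$-almost localized $Y_+$-solution. Then, with $c^*=M(u)/2>0$ and some $x_0\in\R$,
$$
u(t)=c^*\varphi(\cdot-x_0-c^*t),\qquad\forall t\in\R .
$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Mo1}. There \eqref{loc} is written with continuous cut-off functions, which only changes $R_\varepsilon$. It is also assumed there that $y$ is weakly continuous in time, that the energy is almost localized, and that $x(\cdot)$ is $C^1$ with $\inf\dot x>0$. We do not use these assumptions.
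\end{remark}

A weighted form of \eqref{key} also gives asymptotic stability.

\begin{theorem}\label{asymp}
Let $u_0\in Y_+\setminus\{0\}$, let $u$ be the corresponding solution, and write $E=E(u_0)$, $F=F(u_0)$. There exist $c^*\in[\frac{3F}{2E},\sqrt{E/2}\,]$ and $x(\cdot)\in C^1(\R)$ such that, as $t\to+\infty$,
\begin{equation}\label{weak}
\dot x(t)\to c^*,\qquad u(t,\cdot+x(t))\rightharpoonup\varphi_{c^*}\ \text{ in }H^1(\R),
\end{equation}
and, for every $\theta>\sigma:=\sqrt{E/2-(c^*)^2}$,
\begin{equation}\label{strong}
\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1(]\theta t,+\infty[)}\to0 .
\end{equation}
Moreover, there are universal constants $\eta_0,C>0$ such that, if $0<\theta<c$ and
\begin{equation}\label{small}
\|u_0-\varphi_c\|_{H^1}\le\eta_0\,c\,\Bigl(\frac\theta c\Bigr)^2,
\end{equation}
then $|c^*-c|\le C\|u_0-\varphi_c\|_{H^1}$ and \eqref{strong} holds for this $\theta$.
\end{theorem}

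\begin{remark}
For fixed $c$, the last statement is \cite[Theorem 1.2]{Mo1}, with the exponent $8$ lowered to $2$. The factor $c$ in \eqref{small} reflects the scaling $u\mapsto\lambda u(\lambda t,x)$. The emergence of peakons from large data is already in \cite{ET}. We do not treat the results of \cite{Mo1} on trains of peakons.
\end{remark}

Section \ref{s2} collects elementary facts on $Y_+$ and the two local conservation laws. Section \ref{s3} establishes the monotonicity formula, and Section \ref{s4} deduces Theorem \ref{liouville}. These three sections rely on no outside result about \eqref{CH}. Section \ref{s5}, which is not needed for the Liouville property, proves Theorem \ref{asymp}.

\section{Weak solutions and their conservation laws}\label{s2}

Let $v\in Y_+$ and $y=v-v_{xx}$. Then $v=\frac12e^{-|\cdot|}\ast y$, so $M(v)=y(\R)$ and, for almost every $x$,
\begin{equation}\label{AB}
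(v-v_x)(x)=\int_{a<x}e^{a-x}\,dy(a),\qquad (v+v_x)(x)=\int_{b>x}e^{x-b}\,dy(b).
\end{equation}
In particular,
\begin{equation}\label{bounds}
0\le v\pm v_x\le M(v),\qquad |v_x|\le v\le M(v).
\end{equation}
Since $E(v)=\int v\,dy$, we have
\begin{equation}\label{defect}
M(v)^2-2E(v)=\iint_{\R^2}\bigl(1-e^{-|a-b|}\bigr)\,dy(a)\,dy(b).
\end{equation}
The product of the two identities \eqref{AB} is $(v^2-v_x^2)(x)=\iint_{a<x<b}e^{a-b}\,dy(a)\,dy(b)$. Integrating over an interval $I$, and keeping only the pairs with $a,b\in I$, we get
\begin{equation}\label{spread}
\int_I(v^2-v_x^2)\ge\frac12\iint_{I\times I}|a-b|\,e^{-|a-b|}\,dy(a)\,dy(b).
\end{equation}
Thus, if $M(v)^2=2E(v)$ or if $v^2=v_x^2$ a.e., then $y$ is carried by one point, that is, $v=\lambda\varphi(\cdot-a)$ with $\lambda=M(v)/2$. For such a profile, $(1-\partial_x^2)(\varphi-\frac12\varphi^2)=\frac32\varphi^2$ gives
\begin{equation}\label{peakflux}
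\frac{v^2}{2}+\frac12e^{-|\cdot|}\ast\Bigl(v^2+\frac{v_x^2}2\Bigr)=\lambda v .
\end{equation}

For a $Y_+$-solution $u$ we set, from now on,
$$
j=\frac{u^2}2+h,\qquad \E=u^2+u_x^2,\qquad w=u^2-u_x^2\ge0,\qquad U(t,x)=\int_{-\infty}^xu(t,z)\,dz .
$$
As $u\in C(\R;H^1)$, we have $j\in C(\R;W^{1,1}\cap H^1)$, and $u_t=-j_x$ shows that $u\in C^1(\R;L^1\cap L^2)$. Hence $M=M(u(t))$ is constant, and $U\in C^1(\R^2)$ satisfies
\begin{equation}\label{U}
U_t=-j,\qquad U_x=u,\qquad 0\le U\le M .
\end{equation}
By \eqref{bounds}, the functions $u$, $u_x$, $j$ and $j_x$ are bounded on $\R^2$.

The local conservation of energy is classical for smooth solutions. We check it in our class by the usual commutator argument of Friedrichs and DiPerna-Lions \cite{DL}.

\begin{lemma}\label{energy}
Let $u$ be a $Y_+$-solution, and let $g\in C^1(\R^2)$ be bounded with bounded first derivatives. Then
\begin{equation}\label{locen}
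\frac{d}{dt}\int_\R\E g=\int_\R\E g_t+(uu_x^2+2uh)\,g_x .
\end{equation}
In particular, $E=E(u(t))$ is constant.
\end{lemma}

\begin{proof}
Put $v=u_x$. Differentiating \eqref{CH} gives $v_t+(uv)_x=G$, where $G=-h_{xx}=u^2+\frac12v^2-h$. Let $\rho_n$ be a standard mollifier in $x$ and $v_n=\rho_n\ast v$. Then $\partial_tv_n+(uv_n)_x=\rho_n\ast G+R_nv$, where
$$
R_nf=\partial_x\bigl(u\,(\rho_n\ast f)-\rho_n\ast(uf)\bigr)
=u_x\,(\rho_n\ast f)+\int_\R\rho_n'(\cdot-z)\bigl(u(\cdot)-u(z)\bigr)f(z)\,dz .
$$
The second expression shows that $\|R_nf\|_{L^2}\le C\|u_x\|_{L^\infty}\|f\|_{L^2}$. The first shows that $R_nf\to0$ in $L^2$ if $f\in H^1$, hence by density for every $f\in L^2$. Multiplying by $2v_n$, we obtain
$$
(v_n^2)_t+(uv_n^2)_x=2v_n(\rho_n\ast G+R_nv)-vv_n^2 ,
$$
and in the limit $(v^2)_t+(uv^2)_x=2v(u^2-h)$. Adding $(u^2)_t=-2u^2v-2uh_x$ yields
$$
\E_t+(uu_x^2+2uh)_x=0
$$
in the sense of distributions. Both the density and the flux belong to $C(\R;L^1)$, so \eqref{locen} follows by cutting off $g$ at infinity.
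\end{proof}

\section{A monotonicity formula}\label{s3}

\begin{proposition}\label{mono}
Let $u$ be a non zero $Y_+$-solution. For every $\Phi\in C^1(\R)$,
\begin{equation}\label{monoformula}
\frac d{dt}\int_\R\E\,\Phi(U)=\int_\R\Phi'(U)\,w\,\Bigl(h-\frac{u^2}2\Bigr),
\end{equation}
and $h-u^2/2\ge0$. Moreover, for every $L>0$, the function $W_L(t)=\sup_{z\in\R}\int_z^{z+L}w(t,x)\,dx$ satisfies
\begin{equation}\label{morawetz}
\int_\R W_L(t)^3\,dt\le4Le^{L}M^3E .
\end{equation}
\end{proposition}

\begin{proof}
Take $g=\Phi(U)$ in \eqref{locen}. By \eqref{U}, the integrand on the right is $\Phi'(U)$ times
$$
-(u^2+u_x^2)\Bigl(\frac{u^2}2+h\Bigr)+u\,(uu_x^2+2uh)=(u^2-u_x^2)\Bigl(h-\frac{u^2}2\Bigr).
$$
This proves \eqref{monoformula}. Next, we have the identity
\begin{equation}\label{remainder}
(4h-2u^2)(x)=\int_{-\infty}^xe^{z-x}(u-u_x)^2(z)\,dz+\int_x^{+\infty}e^{x-z}(u+u_x)^2(z)\,dz ,
\end{equation}
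as one sees by expanding the squares and integrating $2uu_x=(u^2)_x$ by parts. By \eqref{bounds}, $u\pm u_x\ge w/M$, and so
$$
h-\frac{u^2}2\ge\frac1{4M^2}\,e^{-|\cdot|}\ast w^2\ge0 .
$$
For any interval $I$ of length $L$, this and the Cauchy-Schwarz inequality give
$$
\int_\R w\Bigl(h-\frac{u^2}2\Bigr)\ge\frac{e^{-L}}{4M^2}\int_Iw\int_Iw^2\ge\frac{e^{-L}}{4LM^2}\Bigl(\int_Iw\Bigr)^3 .
$$
With $\Phi(s)=s$ in \eqref{monoformula}, we conclude that $W_L^3\le4Le^LM^2\frac d{dt}\int_\R\E U$. Since $0\le\int_\R\E U\le ME$, integration in time yields \eqref{morawetz}.
\end{proof}

\section{Liouville result for $Y$-almost localized solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{liouville}]
The quantity $\Delta=M^2-2E$ does not depend on time, and it is non negative by \eqref{defect}. Suppose that $\Delta>0$. By \eqref{loc} there is $L>0$ such that, for each $t$, some interval $I=I(t)$ of length $L$ satisfies $y(t)(\R\setminus I)\le\Delta/(4M)$. The complement of $I\times I$ then has measure at most $\Delta/2$ for $y(t)\otimes y(t)$. Using \eqref{spread}, the inequality $r\ge1-e^{-r}$ and \eqref{defect}, we get
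$$
W_L(t)\ge\frac{e^{-L}}2\iint_{I\times I}\bigl(1-e^{-|a-b|}\bigr)\,dy(t)(a)\,dy(t)(b)\ge\frac{e^{-L}\Delta}4,\qquad\forall t\in\R .
$$
This contradicts \eqref{morawetz}.

Hence $\Delta=0$, and \eqref{defect} shows that every $u(t)$ is a translate of $c^*\varphi$, with $c^*=M/2$. By \eqref{peakflux}, equation \eqref{CH} reduces to $u_t+c^*u_x=0$, and the theorem follows.
\end{proof}

\begin{remark}
The proof only requires \eqref{loc} on a set of times of infinite measure, for instance for $t\ge0$.
\end{remark}

\section{Asymptotic stability of the peakon}\label{s5}

We use the following theorem of Constantin and Molinet \cite{CM}. For $u_0\in Y_+$, equation \eqref{CH} has a unique solution $u\in C(\R;H^1)\cap C^1(\R;L^2)$ with $u(0)=u_0$ and $y(t)$ bounded in $\M_+$, and $E$ and $F$ are conserved. (It is stated there for $t\ge0$; negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$.) In this section $u$ is such a solution, with $u_0\neq0$.

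\begin{lemma}\label{limits}
We have $\int_\R w(t)\to0$ as $t\to+\infty$. If $t_n\to+\infty$ and $z_n\in\R$, then there are $\lambda\ge0$ and $a\in\R$ such that, along a subsequence,
$$
u(t_n,\cdot+z_n)\to\lambda\varphi(\cdot-a)\ \text{ in }H^1_{loc}\text{ and weakly in }H^1,\qquad j(t_n,z_n)\to\lambda^2\varphi(a).
$$
\end{lemma}

\begin{proof}
Let $N(t)=\int_\R w=2\int_\R u^2-E$. Its derivative $-4\int_\R uj_x$ is bounded. On an interval $I$ of length one, $|u_x|\le u$ gives $\sup_Iu\le3\int_Iu$, whence
$$
\int_Iw\le W_1^{1/2}\Bigl(\int_Iu^2\Bigr)^{1/2}\le3W_1^{1/2}\int_Iu .
$$
Summing over $I=[k,k+1]$, we get $N\le3MW_1^{1/2}$. By \eqref{morawetz}, the Lipschitz function $N$ belongs to $L^6(\R)$, so it tends to $0$.

The functions $u(t_n,\cdot+z_n)$ are bounded in $H^1\cap W^{1,\infty}$, and their derivatives have total variation at most $2M$. By the theorems of Arzel\`a-Ascoli and Helly, a subsequence converges locally uniformly to some $v\in Y_+$, with a.e. convergence of the derivatives. The convergence therefore holds in $H^1_{loc}$ and weakly in $H^1$. Since $N(t_n)\to0$, we have $v^2=v_x^2$ a.e., so $v=\lambda\varphi(\cdot-a)$ by \eqref{spread}. The limit of $j(t_n,z_n)$ follows from dominated convergence and \eqref{peakflux}.
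\end{proof}

\subsection{Convergence of the amplitude and of the speed}
Since $u>0$, the relation $U(t,X(t,s))=s$ defines a $C^1$ function $X$ on $\R\times]0,M[$. By \eqref{U},
$$
X_t=(j/u)(t,X),\qquad X_s=1/u(t,X).
$$
Set $f(t,s)=u(t,X(t,s))$. By \eqref{bounds}, $f(t,\cdot)$ is $1$-Lipschitz, and it extends by $0$ at $s=0$ and $s=M$. For every integer $k\ge0$,
$$
2\int_0^Mf(t,s)\,s^k\,ds=2\int_\R u^2U^k\,dx=\int_\R\E U^k+\int_\R wU^k .
$$
The first term on the right is bounded and non decreasing by Proposition \ref{mono}, and the second tends to $0$. So all the moments of $f(t,\cdot)$ converge as $t\to+\infty$. By the theorems of Arzel\`a-Ascoli and Weierstrass, $f(t,\cdot)$ converges uniformly to a function $f_\infty$, and $\int_0^Mf_\infty=E/2>0$.

Choose $s^*\in]0,M[$ at which $f_\infty$ is maximal, and define
$$
c^*=f_\infty(s^*)>0,\qquad x(t)=X(t,s^*).
$$
Both $u(t,x(t))$ and $\max_\R u(t)$ tend to $c^*$. Any limit given by Lemma \ref{limits} with $z_n=x(t_n)$ thus satisfies $\lambda\le c^*=\lambda\varphi(a)$, which forces $\lambda=c^*$ and $a=0$. This proves \eqref{weak}, and also
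\begin{equation}\label{local}
u(t,\cdot+x(t))\to\varphi_{c^*}\ \text{ in }H^1_{loc}(\R).
\end{equation}
Weak convergence gives $2(c^*)^2=E(\varphi_{c^*})\le E$. Finally, since $y\ge0$,
$$
E\,\max_\R u(t)\ge\int_\R u^2\,dy=\int_\R u^3+2uu_x^2=\frac32F-\frac12\int_\R uw .
$$
Letting $t\to+\infty$, we obtain $c^*\ge3F/(2E)$.

\subsection{Strong $H^1$-convergence on $]\theta t,+\infty[$}
Let $\theta>\sigma$. By \eqref{local}, for every $R>0$,
\begin{equation}\label{window}
U(t,x(t)\pm R)\to s^*\pm c^*(1-e^{-R}).
\end{equation}
We claim that, for every $s\in]0,M[$ with $|s-s^*|>c^*$,
\begin{equation}\label{claim}
f(t,s)\,{\bf 1}_{\{X(t,s)>\theta t\}}\to0\quad\text{as }t\to+\infty .
\end{equation}
This is clear if $f_\infty(s)=0$, so assume that $f_\infty(s)>0$. By \eqref{window}, $|X(t,s)-x(t)|\to\infty$. Given $t_n\to+\infty$, apply Lemma \ref{limits} with $z_n=X(t_n,s)$. Then $\lambda\varphi(a)=f_\infty(s)>0$, so $X_t(t_n,s)\to\lambda$ along the subsequence. The profiles around $x(t_n)$ and $z_n$ move infinitely far apart, so their energies add: $2(c^*)^2+2\lambda^2\le E$, that is, $\lambda\le\sigma$. Therefore $\limsup_{t\to+\infty}X_t(t,s)\le\sigma<\theta$. It follows that $X(t,s)<\theta t$ for large $t$, which proves \eqref{claim}.

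Now let $\Omega(t)=\{x>\theta t\ :\ |x-x(t)|>R\}$. We have
$$
\int_{\Omega(t)}\E\le2\int_{\Omega(t)}u^2=2\int_{\{s\,:\,X(t,s)\in\Omega(t)\}}f(t,s)\,ds .
$$
The contribution of $|s-s^*|>c^*$ tends to $0$, by \eqref{claim} and dominated convergence. By \eqref{window}, the remaining values of $s$ form a set of measure at most $2c^*e^{-R}+o(1)$. Since $f\le M$, we get
$$
\limsup_{t\to+\infty}\int_{\Omega(t)}\E\le4Mc^*e^{-R}.
$$
Combining this with \eqref{local} and the decay of $\varphi$, and letting $R\to+\infty$, we obtain \eqref{strong}.

\subsection{End of the proof of Theorem \ref{asymp}}
Assume \eqref{small} and put $\delta=\|u_0-\varphi_c\|_{H^1}\le\eta_0c$. Since $E$ and $F$ are continuous quadratic and cubic forms on $H^1$,
$$
E=2c^2+O(c\delta),\qquad F=\tfrac43c^3+O(c^2\delta),
$$
with universal constants. For small $\eta_0$, both $3F/(2E)$ and $\sqrt{E/2}$ are therefore equal to $c+O(\delta)$. Hence $c^*=c+O(\delta)$ and $\sigma^2=O(c\delta)=O(\eta_0\theta^2)$. Decreasing $\eta_0$ if necessary, we get $\sigma<\theta$. \qed

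\end{document}
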